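\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{A short construction of non-amenable simple \CA s\\ with tracial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

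\begin{document}
\maketitle

\begin{abstract}
Fu and Lin proved that the Elliott invariant of the Jiang--Su algebra $\JS$ is realized by a non-exact unital separable simple \CA, and also by an exact non-nuclear one. Their algebras are essentially tracially approximated by $\JS$, and have stable rank one, strict comparison and a unique normalized 2-quasitrace. They also obtained non-exact models for all weakly unperforated Elliott invariants. We give a short proof of these results. The connecting maps in our construction come from one diagonal formula, and the resulting algebras are in addition $\JS$-stable.
\end{abstract}

\section{Introduction}

The Jiang--Su algebra $\JS$ (\cite{JS}) is a unital separable simple nuclear \CA\ of infinite dimension which $K$-theory and traces cannot tell apart from $\C$. It was constructed as a limit of dimension drop algebras. In another direction, D\u{a}d\u{a}rlat (\cite{D}), extending a construction of Goodearl (\cite{G}), produced non-nuclear simple \CA s from a residually finite dimensional (RFD) algebra $B$ by iterating the maps
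\begin{equation}\label{Dad}
b\mapsto \diag(b,\pi(b)),
\end{equation}
where $\pi$ is a finite dimensional representation of $B$. These limits have many projections.

Fu and Lin (\cite{FL}) combined the two constructions. From a separable RFD algebra $C$ they built a unital simple \CA\ with the Elliott invariant of $\JS$, which is non-exact if $C$ is non-exact, and exact but non-nuclear if $C$ is so. They showed that it is essentially tracially approximated by $\JS$, that it has stable rank one and strict comparison, and that its tracial state is its only normalized 2-quasitrace (\cite[Theorem 8.4]{FL}). They then realized every weakly unperforated Elliott invariant in a similar way (\cite[Theorem 8.6]{FL}). Their building blocks are dimension drop algebras with coefficients in the unitized cone $B$ over $C$. The endpoint conditions require a choice of primes, congruences for multiplicities and paths of unitaries at each stage. Simplicity and uniqueness of the trace are proved by following compositions of maps of the interval. Regularity is deduced from a general theory of essential tracial approximation. Dimension drop algebras are also the building blocks of a recent exact example of Moradi (\cite[Theorem C]{M}), which has the invariant of $\JS$ and is not isomorphic to its opposite.

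We will prove the two theorems of Fu and Lin without repeating the construction of Jiang and Su. The algebra $B$ contracts to the scalars along a path of endomorphisms $\theta_t$. Composing \eqref{Dad} with this path gives a function
\[
t\mapsto \diag\big(\theta_t(b),\pi(\theta_t(b))\big)
\]
which is a scalar at $t=0$. Since $\JS$ contains the cone over every matrix algebra, this is a unital homomorphism $B\to \JS\otimes B$. We iterate such maps, and tensor with any unital separable simple nuclear $\JS$-stable algebra $D$:
\[
D\otimes B\longrightarrow D\otimes\JS\otimes B\longrightarrow D\otimes\JS\otimes\JS\otimes B\longrightarrow\cdots .
\]
The limit $A(C,D)$ contains $P=D\otimes\JS\otimes\JS\otimes\cdots\cong D$. Only the first diagonal entry above is not scalar, and cutting it off moves an element into $P$ at little cost in norm or in trace (Lemma \ref{Lcut}). This one lemma gives simplicity, the traces and quasitraces, and the tracial approximation. The limit is $\JS$-stable by construction, so R\o rdam's theorems (\cite{R}) on comparison and stable rank apply to it directly, and no permanence theorem for tracial approximation is needed. The case $D=\JS$ gives the first theorem of Fu and Lin (Theorem \ref{TZ}), and varying $D$ gives the second (Theorem \ref{Tmodel}).

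No result of \cite{FL} is used, but several ideas come from there: the coefficient algebra $B$, its contraction, and cutting off the first corner by a positive element. The proof of non-nuclearity by compression to that corner goes back to \cite{D}. Mapping a cone into a double cone, and then using cones inside $\JS$, also occurs in the work of Bouwen and Pi (\cite[Section 2]{BP}) on embeddings into the ultrapower of $\JS$. The way in which $P$ controls the limit is in the spirit of the large and centrally large subalgebras of \cite{Ph} and \cite{ABP}.

Section 2 collects definitions and the results which we quote. Section 3 contains the construction. In Section 4 we show that the limit is simple, decide when it is exact or nuclear, and compute its invariant. In Section 5 we establish its regularity properties and deduce the two theorems.

\section{Preliminaries}

\begin{nota}
All tensor products are minimal. For a unital \CA\ $A$, we write $T(A)$ for the tracial states and $QT(A)$ for the 2-quasitraces $\tau$ with $\tau(1)=1$ (see \cite[II.1.1]{BH}). Such a $\tau$ is a state on every commutative \SCA\ containing $1$, and $\tau(x+iy)=\tau(x)+i\tau(y)$ for self-adjoint $x,y$. The Elliott invariant is
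\[
\Ell(A)=(K_0(A),K_0(A)_+,[1_A],K_1(A),T(A),\rho_A),
\]
where $\rho_A:K_0(A)\to\Aff(T(A))$ is the pairing. The standard permanence properties of nuclearity and exactness (see \cite{BO}) are used freely.
\end{nota}

\begin{df}
Let $A$ be unital and simple, and let $a,b\in (A\otimes\mathcal K)_+$. Write $a\lesssim b$ if $x_j^*bx_j\to a$ for some sequence $(x_j)$. For $\tau\in QT(A)$ put $d_\tau(a)=\lim_j\tau(a^{1/j})$. This function preserves $\lesssim$, is subadditive, and is additive on orthogonal elements. The algebra $A$ has \emph{strict comparison} if $a\lesssim b$ whenever $b\ne0$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in QT(A)$.
\end{df}

\begin{df}[{\cite[Definition 3.1]{FL}}]\label{Dess}
A simple \CA\ $A$ is \emph{essentially tracially in} a class $\mathcal P$ if the following holds. Given a finite set $\mathcal F\subset A$, $\ep>0$ and $s\in A_+\setminus\{0\}$, one can find a positive contraction $e\in A$ and a nonzero \SCA\ $P\subset A$ belonging to $\mathcal P$ with

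(1) $\|ex-xe\|<\ep$ for $x\in\mathcal F$,

(2) $\operatorname{dist}((1-e)x,P)<\ep$ and $\|(1-e)x\|\ge\|x\|-\ep$ for $x\in\mathcal F$, and

(3) $e\lesssim s$.

\noindent
When $\mathcal P$ is the class of \CA s of nuclear dimension at most $1$, one says that $A$ has \emph{essential tracial nuclear dimension at most $1$}.
\end{df}

\begin{nota}\label{NZ}
Recall from \cite{JS} that $\Ell(\JS)\cong\Ell(\C)$ and $\JS\cong\JS\otimes\JS\cong\bigotimes_{n=1}^\infty\JS$. Being a limit of dimension drop algebras which is not AF, $\JS$ has nuclear dimension $1$. For every $k$, the algebra
\[
L_k=\{f\in C([0,1],M_k): f(0)\in\C1_k\}
\]
embeds unitally into $\JS$ (a special case of \cite[Theorem 2.1]{R}). Indeed, $\JS$ contains dimension drop algebras of arbitrarily large matrix size, and so it contains $C_0((0,1),M_k)$. Composition with $t\mapsto1-|2t-1|$ embeds $C_0((0,1],M_k)$ into the latter algebra, and it remains to add the unit. We fix such embeddings and regard $L_k\subset\JS$.
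\end{nota}

We quote two general theorems.

\begin{thm}[R\o rdam]\label{TR}
A unital simple \CA\ $A$ with $A\cong A\otimes\JS$ has strict comparison. If $A$ is also finite, then it has stable rank one.
\end{thm}

The first statement is \cite[Theorem 4.5]{R}, applied to $A\otimes\mathcal K$ and expressed in terms of quasitraces by \cite[Theorem 4.4 and Proposition 6.2]{ERS}. The second is \cite[Theorem 6.7]{R}. Neither requires exactness.

\begin{thm}[{\cite[II.2.5]{BH}, \cite[Theorem 5.11]{H}}]\label{TH}
Let $A$ be a unital \CA\ and let $\tau\in QT(A)$. Then $\tau$ is norm continuous. If $A$ is exact, then $\tau\in T(A)$.
\end{thm}

\begin{exm}\label{EC}
There are separable RFD algebras $C_1$ and $C_2$ such that $C_1$ is exact but not nuclear and $C_2$ is not exact. For $C_2$ take the full group algebra $C^*(\mathbb F_2)$, which is RFD by \cite{Ch} and not exact by \cite{Wa}. For $C_1$, recall that every \CA\ which is not of type I has a non-nuclear \SCA\ (\cite{B}). Let $N$ be such a subalgebra of $M_{2^\infty}=\overline{\bigcup_jM_{2^j}}$, and let $C_1$ consist of the sequences $(x_j)$ with $x_j\in M_{2^j}$ which converge to an element of $N$. Clearly $C_1$ is RFD. It is separable and exact, as a subalgebra of $C(\N\cup\{\infty\},M_{2^\infty})$, and it is not nuclear, as $N$ is a quotient of it.
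\end{exm}

\section{Construction of $A(C,D)$}

Fix a separable RFD \CA\ $C$, and a unital separable simple nuclear \CA\ $D$ with $D\cong D\otimes\JS$. The main case is $D=\JS$.

\begin{nota}
Let $B$ be the unitization of $C_0((0,1],C)$, and let $\chi:B\to\C$ be the character which vanishes on $C_0((0,1],C)$. For $t\in[0,1]$ define a unital endomorphism $\theta_t$ of $B$ by
\[
\theta_t(f)(s)=f\big(s\cdot\max\{2t-1,0\}\big)\qquad(f\in C_0((0,1],C)),
\]
where $f(0)=0$. For each $b\in B$ the path $t\mapsto\theta_t(b)$ is continuous, and
\begin{equation}\label{theta}
\theta_1(b)=b,\qquad \theta_t(b)=\chi(b)1_B\quad\text{for } t\le1/2.
\end{equation}

The algebra $B$ is separable and RFD: use $\chi$, and point evaluations followed by finite dimensional representations of $C$. Choose unital finite dimensional representations $\sigma_1,\sigma_2,\dots$ of $B$ on nonzero spaces such that $\bigoplus_i\sigma_i$ is faithful. Put
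\[
\pi_n=\sigma_1\oplus\cdots\oplus\sigma_n,\qquad k_n=1+\dim\pi_n>n .
\]
\end{nota}

\begin{df}
Regard scalar matrices as matrices over $\C1_B$. Define a unital homomorphism $\psi_n:B\to C([0,1],M_{k_n}(B))$ by
\begin{equation}\label{psi}
\psi_n(b)(t)=\begin{pmatrix}\theta_t(b)&0\\0&\pi_n(\theta_t(b))\end{pmatrix}.
\end{equation}
By \eqref{theta}, $\psi_n(b)-\chi(b)1$ belongs to $C_0((0,1],M_{k_n})\otimes B$. Thus
\[
\psi_n:B\to L_{k_n}\otimes B\subset\JS\otimes B .
\]
Let $\omega_n$ be a state of $\JS$ which extends the state $f\mapsto f(1)_{1,1}$ of $L_{k_n}$. Since $\theta_1=\id_B$,
\begin{equation}\label{omega}
(\omega_n\otimes\id_B)\circ\psi_n=\id_B .
\end{equation}
\end{df}

\begin{df}
Put $P_1=D$, $P_{n+1}=P_n\otimes\JS$ and $A_n=P_n\otimes B$. Define
\[
\phi_n=\id_{P_n}\otimes\psi_n:A_n\to A_{n+1},\qquad A=A(C,D)=\varinjlim\,(A_n,\phi_n).
\]
For $n\ge m$ let $\phi_{m,n}:A_m\to A_n$ be the connecting map, and let
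\[
\Omega_{m,n}=\id_{P_m}\otimes\omega_m\otimes\cdots\otimes\omega_{n-1}:P_n\to P_m .
\]
The map $\Omega_{m,n}$ is unital and completely positive. By \eqref{omega} and induction,
\begin{equation}\label{left}
(\Omega_{m,n}\otimes\id_B)\circ\phi_{m,n}=\id_{A_m}.
\end{equation}
In particular the connecting maps are injective, and we regard each $A_n$ as a subalgebra of $A$.

Identify $P_n$ with $P_n\otimes1_B\subset A_n$. Since $\psi_n$ is unital, $\phi_n$ restricts to the usual inclusion $P_n\to P_n\otimes\JS$. Hence $A$ has the unital \SCA
\[
P=\overline{\textstyle\bigcup_nP_n}\cong D\otimes\textstyle\bigotimes_{n=1}^\infty\JS\cong D .
\]
Finally, let $h(t)=\min\{2t,1\}$, let $E_{i,j}$ be the matrix units of $M_{k_n}$, and define the positive contractions
\[
c_n=hE_{1,1}\in L_{k_n},\qquad e_n=1_{P_n}\otimes c_n\in P_{n+1}\subset P .
\]
\end{df}

\section{Conclusion of the construction}

\begin{lem}\label{Lcut}
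Let $x\in A_m$. Then

{\rm (1)} $e_nx=xe_n$ and $(1-e_n)x\in P$ for all $n\ge m$,

{\rm (2)} $\lim_{n\to\infty}\|(1-e_n)x\|=\|x\|$, and

{\rm (3)} $\tau(e_n)\le d_\tau(e_n)<1/n$ for all $n$ and all $\tau\in QT(A)$.
\end{lem}

\begin{proof}
Let $b\in B$. By \eqref{psi}, $c_n\otimes1_B$ commutes with $\psi_n(b)$. Since $1-h$ vanishes on $[1/2,1]$, \eqref{theta} gives
\[
\big((1-c_n\otimes 1_B)\psi_n(b)\big)(t)=\begin{pmatrix}(1-h(t))\chi(b)&0\\0&\pi_n(\theta_t(b))\end{pmatrix}.
\]
This function has scalar entries, so it lies in $L_{k_n}\otimes1_B$. Its value at $1$ is $\diag(0,\pi_n(b))$. Now tensor with elements of $P_n$, and use linearity and continuity. For every $y\in A_n$ we find that $e_n$ commutes with $\phi_n(y)$, that $(1-e_n)\phi_n(y)\in P_n\otimes L_{k_n}\subset P$, and that
\begin{equation}\label{value}
\big((1-e_n)\phi_n(y)\big)(1)=\diag\big(0,(\id_{P_n}\otimes\pi_n)(y)\big).
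\end{equation}
Taking $y=\phi_{m,n}(x)$ proves (1).

Keep this $y$. By \eqref{left}, the contraction $\Omega_{m,n}\otimes\id_{M_{k_n-1}}$ maps $(\id_{P_n}\otimes\pi_n)(y)$ to $(\id_{P_m}\otimes\pi_n)(x)$. So \eqref{value} gives
\[
\|x\|\ge\|(1-e_n)x\|\ge\|(\id_{P_m}\otimes\pi_n)(x)\|=\max_{i\le n}\|(\id_{P_m}\otimes\sigma_i)(x)\|.
\]
The last term tends to $\|x\|$, because $\id_{P_m}\otimes\bigoplus_i\sigma_i$ is faithful on the minimal tensor product. This proves (2).

The $k_n$ elements $hE_{i,i}\in L_{k_n}$ are mutually orthogonal. They are equivalent to $c_n$, since $v_i=h^{1/2}E_{i,1}\in L_{k_n}$ satisfies $v_i^*v_i=c_n$ and $v_iv_i^*=hE_{i,i}$. Hence $k_nd_\tau(e_n)\le d_\tau(1)=1$. As $k_n>n$ and $0\le e_n\le1$, (3) follows.
\end{proof}

\begin{thm}\label{Tsimple}
The algebra $A$ is unital, separable, simple and $\JS$-stable. The inclusion $P\subset A$ induces an isomorphism
\[
(K_0(P),K_0(P)_+,[1_P],K_1(P))\cong(K_0(A),K_0(A)_+,[1_A],K_1(A)).
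\]
\end{thm}

\begin{proof}
Clearly $A$ is unital and separable. Let $q$ be the quotient map by a proper closed ideal of $A$. Since $P$ is simple and contains $1_A$, $q$ is isometric on $P$. For $x\in A_m$ and $n\ge m$, Lemma \ref{Lcut} gives
\[
\|q(x)\|\ge\|q((1-e_n)x)\|=\|(1-e_n)x\|\longrightarrow\|x\| .
\]
So $q$ is isometric on a dense subalgebra, and hence on $A$. Thus $A$ is simple.

Every connecting map is the identity on the tensor factor $D$. Therefore $A\cong D\otimes A'$, where $A'$ is the limit obtained by starting with $P_1=\C$. Since $D$ is $\JS$-stable, so is $A$.

The inclusion $P_n\to A_n$ has the left inverse $\id_{P_n}\otimes\chi$. The composition in the other order is $\id_{P_n}\otimes\theta_0$, which is homotopic to $\id_{P_n}\otimes\theta_1=\id_{A_n}$. So this unital inclusion is a homotopy equivalence, and induces isomorphisms of ordered $K_0$-groups and of $K_1$-groups. These inclusions commute with the connecting maps. The last assertion follows, since $K_0$, its positive cone and $K_1$ are continuous under inductive limits.
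\end{proof}

\begin{prop}\label{Pexact}
The algebra $A$ is exact if and only if $C$ is exact, and is nuclear if and only if $C$ is nuclear.
\end{prop}

\begin{proof}
If $C$ has either property, then so do $B$, each $A_n$, and the closure $A$ of their increasing union.

For the converse, identify $B$ with $1_D\otimes B\subset A_1$. If $A$ is exact, then so is its subalgebra $B$. Next fix a state $\omega_0$ of $D$. By \eqref{omega}, the unital completely positive maps $(\omega_0\circ\Omega_{1,n})\otimes\id_B:A_n\to B$ are compatible with the connecting maps. They extend to a conditional expectation $A\to B$. So if $A$ is nuclear, then so is $B$. Finally, both properties pass from $B$ to $C$, which is a quotient of an ideal of $B$.
\end{proof}

\begin{thm}\label{Ttrace}
One has $QT(A)=T(A)$, and the restriction map $T(A)\to T(P)$ is an affine homeomorphism.
\end{thm}

\begin{proof}
Let $\tau\in QT(A)$, let $x\in A_m$ be self-adjoint, and let $n\ge m$. By Lemma \ref{Lcut}, $C^*(1,x,e_n)$ is commutative. So $\tau$ is a state on it, and
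\[
|\tau(x)-\tau((1-e_n)x)|=|\tau(e_nx)|\le\|x\|\,\tau(e_n)\le\|x\|/n .
\]
Thus
\begin{equation}\label{tau}
\tau(x)=\lim_{n\to\infty}\tau|_P\big((1-e_n)x\big).
\end{equation}
Since $P$ is nuclear, $\tau|_P$ is linear by Theorem \ref{TH}. By \eqref{tau}, $\tau$ is additive on the self-adjoint part of $\bigcup_mA_m$. Being norm continuous, it is linear on $A$. Hence $QT(A)=T(A)$. Formula \eqref{tau} also shows that the restriction map is injective.

Let $\tau_0\in T(P)$. Extend the tracial state $\tau_0|_{P_n}\otimes\chi$ of $A_n$ to a state $\tau_n$ of $A$. A weak* cluster point of $(\tau_n)$ is tracial on every $A_m$ and agrees with $\tau_0$ on every $P_m$. So it is a tracial state of $A$ which extends $\tau_0$. The restriction map is therefore a continuous affine bijection between compact Hausdorff spaces.
\end{proof}

\section{Regularity of $A(C,D)$}

\begin{thm}\label{Tmain}
The unital separable simple $\JS$-stable \CA\ $A=A(C,D)$ satisfies $\Ell(A)\cong\Ell(D)$ and $QT(A)=T(A)$. It has strict comparison and is essentially tracially in the class of \CA s isomorphic to $D$. If $T(D)\neq\emptyset$, then $A$ has stable rank one.
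\end{thm}

\begin{proof}
The first sentence follows from Theorems \ref{Tsimple} and \ref{Ttrace}. The isomorphisms there respect the pairing, because they are all induced by the inclusion $D\cong P\subset A$. By Theorem \ref{TR}, $A$ has strict comparison. If $T(D)\ne\emptyset$, then $A$ has a tracial state, which is faithful by simplicity. In that case $A$ is finite, and has stable rank one by Theorem \ref{TR}.

Let $\mathcal F$, $\ep$ and $s$ be as in Definition \ref{Dess}. The elements $e_n$ and $1-e_n$ are contractions, and $\bigcup_mA_m$ is dense in $A$. So Lemma \ref{Lcut} implies that, for every $x\in A$,
\[
\|e_nx-xe_n\|\to0,\qquad\operatorname{dist}((1-e_n)x,P)\to0,\qquad\|(1-e_n)x\|\to\|x\| .
\]
As $A$ is unital and simple, $1=\sum_{i=1}^ry_i^*sy_i$ for some $y_1,\dots,y_r\in A$. For $n\ge r$ and $\tau\in QT(A)$ it follows that
\[
d_\tau(e_n)<1/n\le1/r\le d_\tau(s).
\]
By strict comparison, $e_n\lesssim s$ for $n\ge r$. Hence $P$ and $e=e_n$ satisfy (1), (2) and (3) of Definition \ref{Dess} for all large $n$.
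\end{proof}

\begin{thm}[cf.\ {\cite[Theorem 8.4 and Remark 8.5]{FL}}]\label{TZ}
For every separable RFD \CA\ $C$, the unital separable simple \CA\ $A=A(C,\JS)$ has the following properties.

{\rm (1)} $(K_0(A),K_0(A)_+,[1_A],K_1(A))\cong(\Z,\Z_+,1,\{0\})$.

{\rm (2)} $A$ has a unique tracial state, and this is its only normalized 2-quasitrace.

{\rm (3)} $A$ is essentially tracially in the class of \CA s isomorphic to $\JS$. In particular, it is essentially tracially in the class of separable simple nuclear $\JS$-stable \CA s of nuclear dimension $1$.

{\rm (4)} $A$ is $\JS$-stable, and has stable rank one and strict comparison.

{\rm (5)} $A$ is exact if and only if $C$ is, and is nuclear if and only if $C$ is.

\noindent
In particular, $A(C_1,\JS)$ is exact but not nuclear, and $A(C_2,\JS)$ is not exact.
\end{thm}

\begin{proof}
Take $D=\JS$ in Theorem \ref{Tmain} and Proposition \ref{Pexact}, and use Example \ref{EC}.
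\end{proof}

A \emph{weakly unperforated Elliott invariant} is a tuple $(G,G_+,g,F,\Delta,\lambda)$ of the following kind: $(G,G_+)$ is a countable simple weakly unperforated ordered abelian group with order unit $g$, $F$ is a countable abelian group, $\Delta$ is a nonempty metrizable Choquet simplex, and $\lambda:G\to\Aff(\Delta)$ is a homomorphism such that $\tau\mapsto\lambda(\cdot)(\tau)$ maps $\Delta$ onto the state space of $(G,G_+,g)$. The last requirement is the usual compatibility condition. It is implicit in \cite[Theorem 8.6]{FL}, whose proof starts from the same range theorem as ours.

\begin{thm}[cf.\ {\cite[Theorem 8.6]{FL}}]\label{Tmodel}
Every weakly unperforated Elliott invariant is the invariant of a unital separable simple non-exact \CA\ $A$ with the following properties. It is essentially tracially in the class of unital separable simple nuclear $\JS$-stable \CA s of nuclear dimension at most $1$, and so has essential tracial nuclear dimension at most $1$. It is $\JS$-stable, has stable rank one and strict comparison, and satisfies $QT(A)=T(A)$.

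The same holds with ``exact and non-nuclear'' in place of ``non-exact''.
\end{thm}

\begin{proof}
By \cite[Theorem 13.50]{GLN}, every weakly unperforated Elliott invariant is the invariant of a unital separable simple nuclear $\JS$-stable \CA\ $D$. By \cite[Theorem B]{CETWW}, every such $D$ has nuclear dimension at most $1$. Apply Theorem \ref{Tmain} and Proposition \ref{Pexact} to $A(C_2,D)$, and to $A(C_1,D)$.
\end{proof}

\begin{rem}
(1) If $D$ is purely infinite, then $QT(A(C,D))=\emptyset$, and strict comparison says that $A(C,D)$ is purely infinite. So Theorem \ref{Tmain} also provides purely infinite models as in \cite[Remark 8.7(1)]{FL}.

(2) We do not claim that $A(C,\JS)$ is isomorphic to the particular inductive limit of \cite{FL}. The general results of \cite[Sections 3--5]{FL}, on arbitrary essentially tracially approximated algebras, are neither used nor reproved here.
\end{rem}

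\end{document}
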